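# Walks in a wedge, signed area, and crossings of matchings, set partitions and permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubey gave a bijection from partially directed self-avoiding walks in the wedge $|y|\le x$ to matchings. It sends north steps to nestings and the parity of the area to the parity of the number of crossings. We replace this congruence by an equality, using an explicit signed area. We deduce it from a single bijection for walks with a diagonal step, which also covers set partitions and permutations. Finally, we give a closed formula for weighted walks with both diagonal steps and an arbitrary endpoint.

## 1. Introduction

A *walk* starts at the origin, stays in the wedge $|y|\le x$, and has steps among
$$N=(0,1),\quad S=(0,-1),\quad E=(1,0),\quad D=(\tfrac12,-\tfrac12),\quad U=(\tfrac12,\tfrac12),$$
with no two consecutive steps $NS$ or $SN$. We call $E,D,U$ *forward* steps. In the coordinates $\langle i,j\rangle=\langle x+y,x-y\rangle$ the wedge is $i,j\ge0$, and
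$$N=\langle1,-1\rangle,\quad S=\langle-1,1\rangle,\quad E=\langle1,1\rangle,\quad D=\langle0,1\rangle,\quad U=\langle1,0\rangle .$$

Let $\mathcal W_n$ be the set of walks with steps $N,S,E,D$ that end at $\langle0,n\rangle$. For such a walk, let $\langle i_k,j_k\rangle$ be the starting point of the $k$th forward step. This step is *exposed* if every later vertex has second coordinate greater than $j_k$. The *last descent* is the number of $S$ steps after the last forward step. The concatenation $PP'$ of $P\in\mathcal W_m$ and $P'\in\mathcal W_n$ lies in $\mathcal W_{m+n}$, and *factors* refer to this product.

The *symmetric walks* of size $n$ are the members of $\mathcal W_{2n}$ without $D$ steps. The *asymmetric walks* of size $n$ are the walks with steps $N,S,E$ that stay in $-x\le y\le0$ and end at $(n,-n)$.

### 1.1 Previous results

Janse van Rensburg, Prellberg and Rechnitzer [3] found generating functions for both wedges, as infinite series of algebraic functions. They discovered that north steps of symmetric walks obey the Touchard–Riordan formula.

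Rubey's main theorem [1] is a bijection from symmetric walks to matchings. It sends north steps to nestings, the parity of the area to the parity of the number of crossings, and one plus the last descent to the partner of $1$. It also reverses the sequence of factors. Poznanović [2] gave another bijection, which transports north steps, the last descent and factors.

Rubey and Nadeau [1] gave analogous bijections from asymmetric walks to permutations. The joint distribution with weak excedances is recorded in [4]. Formulas of Touchard–Riordan type are known for set partitions and permutations [4, 5], and for Al-Salam–Chihara moments [6, 7].

To my knowledge, the following points from [1] have remained open.

- Only the parity of the number of crossings is read off the walk for matchings, and no statistic for crossings is given for permutations.
- Is there a class of walks, perhaps with diagonal steps, that corresponds to set partitions?
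- Is there a formula for walks with a prescribed last descent?

We settle all three.

### 1.2 Crossings are a signed area

Consider a symmetric walk whose east steps have heights $y_1,\dots,y_n$. The $k$th east step creates two *rays*, which meet the line $x=k$ at heights $y_k\pm\frac12$. Between $x=k-1$ and $x=k$, each older ray moves one unit away from this step: up if it is above the step, and down otherwise. The rays get signs:

- the upper ray has sign $+1$, unless its east step is followed by $N$, when it has sign $-1$;
- the lower ray has sign $-1$, unless its east step is preceded by $N$, when it has sign $+1$.

The wedge contains $j_k$ full unit squares above the $k$th east step. Exactly one ray enters each of them through its left side, and the square gets the sign of that ray. Let $h_k$ be the sum of these $j_k$ signs. The *signed area* is $\sum_k h_k$.

For an arc $[a,b]$ of a matching, let $\operatorname{cr}[a,b]$ be the number of arcs $[c,d]$ with $a<c<b<d$.

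**Theorem 1.** There is a bijection from symmetric walks of size $n$ to matchings of $\{1,\dots,2n\}$ with the following properties.

1. The number of north steps is the number of nestings.
2. The signed area is the number of crossings. More precisely, $h_1,\dots,h_n$ is a rearrangement of the numbers $\operatorname{cr}(\alpha)$, where $\alpha$ runs over the arcs.
3. Number the rays on $x=n$ from bottom to top. The positive rays are the right endpoints of the arcs.
4. The numbers $2n-j_k$, for exposed steps $k$, are the right endpoints of the arcs nested under no other arc. In particular, the partner of $1$ is one plus the last descent.
5. Factors correspond to factors, in reverse order.

This implies Rubey's main theorem. His area is $\sum i_k$, and $i_k\equiv j_k\equiv h_k \pmod 2$.

For example, the heights $(0,1,-2,-3,2)$ give six north steps and $(h_k)=(0,0,0,0,2)$. The matching is $\{1,8\},\{2,10\},\{3,4\},\{5,9\},\{6,7\}$, with six nestings and two crossings.

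### 1.3 The general bijection

We use Corteel's conventions [8]. A permutation $\sigma$ has an *upper arc* $[v,\sigma(v)]$ for each $v\le\sigma(v)$, and a *lower arc* $[\sigma(v),v]$ for each $v>\sigma(v)$. Let $[a,b]$ and $[c,d]$ be arcs on the same side, with $a<c$. They *nest* if $d<b$. They *cross* if $c\le b<d$ (upper arcs) or $c<b<d$ (lower arcs).

Let $\operatorname{ne}(\alpha)$ count the arcs nesting over $\alpha$. Let $\operatorname{cr}(\alpha)$ count the arcs that cross $\alpha$ and end after it.

A *marked permutation* is a permutation in which some lower arcs are marked. A lower arc $\alpha=[\sigma(v),v]$ may be marked only if $\sigma^{-1}(v)<v$ and $\operatorname{ne}(\alpha)=0$.

Write $D_1$ for a $D$ step immediately preceded by $N$, and $D_0$ for any other $D$ step. Section 3 extends the definition of $h_k$ to all of $\mathcal W_n$. It is again a sum of $j_k$ signs, now in $\{-1,0,1\}$ and produced by a local rule.

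**Theorem 2.** There is a bijection $\Phi$ from $\mathcal W_n$ to marked permutations $\sigma$ of $\{1,\dots,n\}$ with the following properties.

- **(a)** There are $\#E$ marked arcs, $\#D_1$ unmarked lower arcs, and $\#E+\#D_0$ upper arcs.
- **(b)** There are $\#N-\#D_1$ nestings.
- **(c)** The $h_k$ are a rearrangement of the numbers $\operatorname{cr}(\alpha)$, where $\alpha$ runs over the unmarked arcs.
- **(d)** The numbers $n-j_k$, for exposed steps $k$, are the values of the left-to-right maxima of $\sigma$. In particular, $\sigma(1)$ is one plus the last descent.
- **(e)** $\Phi(PP')$ is the direct sum $\Phi(P')\oplus\Phi(P)$.

The arcs of a set partition join consecutive elements of its blocks. Its *enhanced* crossings and nestings [11] are obtained by adding a loop at each singleton and using the rules for upper arcs.

**Corollary 3 (set partitions).**

1. The walks in $\mathcal W_n$ with no two consecutive steps $ND$ are in bijection with the partitions of $\{1,\dots,n\}$. North steps count enhanced nestings, the signed area counts enhanced crossings, and $E$ steps count non-singleton blocks.
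2. Under a second bijection between the same sets, exposed $D$ steps count singletons. The number of ordinary nestings is $\#N$ minus the number of unexposed $D$ steps. The number of ordinary crossings is the sum of $h_k$ over the forward steps other than exposed $D$ steps.
3. The asymmetric walks of size $n$ whose maximal south runs start at strictly decreasing heights are also in bijection with these partitions. North steps count ordinary nestings, and south runs count blocks.

For an asymmetric walk, let the $k$th east step create one ray, meeting $x=k$ at height $y_k-\frac12$. Older rays above the step stay level, and those below it drop by one. The new ray has sign
$$\mathbf 1(\text{the step is followed by }S)-\mathbf 1(k=1\text{ or the step is preceded by }S).\tag{1}$$
Each unit square between the walk and the $x$-axis gets the sign of the ray entering it.

**Corollary 4 (permutations).** There is a bijection from asymmetric walks of size $n$ to permutations $\sigma$ of $\{1,\dots,n\}$ under which the sum of the signs of these squares is the number of crossings. It sends north steps to nestings, south runs to weak excedances, and the last descent to $\sigma(1)$. It reverses the sequence of factors.

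### 1.4 Five steps and an arbitrary endpoint

Now allow all five steps. Give $N$ weight $q$, $S$ weight $1$, $E$ weight $e$, and $D_0,D_1$ weights $d_0,d_1$. Give $U$ weight $u_1$ if it immediately follows $S$, and $u_0$ otherwise. Let $Z(i,j)$ be the total weight of the walks ending at $\langle i,j\rangle$.

Put $[h]=(1-q^h)/(1-q)$ and $(q)_m=\prod_{l=1}^m(1-q^l)$. Set
$$\alpha=d_0+u_1,\qquad \beta=u_0+qd_1,\qquad \rho^2=\alpha\beta+(1-q)e,$$
$$A=-q(u_0+d_1)/\rho,\qquad B=-(qd_0+u_1)/\rho.$$
For $m\ge0$ let
$$\tau_m=\sum_{\substack{r,s,t\ge0\\ r+s+2t=m}}(-1)^tq^{t(t+1)/2}\frac{(q)_{r+s+t}}{(q)_r(q)_s(q)_t}A^rB^s .$$
Extend this to all integers by $\tau_{-m}=-\tau_{m-2}$, so that $\tau_{-1}=0$.

**Theorem 5.** For all $i,j\ge0$,
$$Z(i,j)=\frac1{(1-q)^{i+j}}\sum_{m\in\mathbb Z}(\tau_m-B\tau_{m-1})\,[z^m]\Big(\beta+q\alpha+\rho z+\frac{q\rho}z\Big)^i\Big(\alpha+\beta+\rho z+\frac\rho z\Big)^j.\tag{2}$$
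Moreover,
$$\sum_{n\ge0}Z(0,n)t^n=\cfrac1{1-\gamma_0t-\cfrac{\lambda_1t^2}{1-\gamma_1t-\cfrac{\lambda_2t^2}{\ddots}}},\tag{3}$$
where
$$\gamma_h=(u_0+d_0)[h+1]+(u_1+qd_1)[h],$$
$$\lambda_h=[h]\big(e+u_0d_0[h+1]+(u_0u_1+qd_0d_1)[h]+qu_1d_1[h-1]\big).$$

For $i=0$, the right side of (2) is a rescaled and shifted form of Josuat-Vergès's formula for Al-Salam–Chihara moments [6, Theorem 6.1.1]. The polynomials $\tau_m$ come from that formula, as written in [7]. What is new is the connection with five-step walks and the extension to every endpoint.

**Corollary 6 (last descent).** Let $0\le i\le 2n$. The north-step polynomial of the symmetric walks of size $n+1$ with last descent $i+1$ is
$$\frac1{(1-q)^n}\sum_{r,s\ge0}(-1)^{n-r-s}\binom ir\binom{2n-i}s\,q^{\,r+(n-r-s)(n-r-s+1)/2}.$$
This is also the nesting polynomial of the matchings of $\{1,\dots,2n+2\}$ that pair $1$ with $i+2$.

The case $i=0$ is the Touchard–Riordan formula.

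**Sources of the methods.** The idea of building a labelled path by local rules at a moving position is Rubey's [1]. The histories in Section 2 are a marked variant of those of Foata–Zeilberger and Biane [10]; see also [8, 9]. The signs (1) are modelled on the Françon–Viennot classification of the entries of a permutation [12]. Section 5 uses a matrix ansatz in the style of [13].

## 2. Histories

We use five letters $\mathsf r,\mathsf a,\mathsf b,\mathsf f,\mathsf g$. A word is read as a path starting at height $0$, and the height of a letter is the height at which it ends. Each letter has an ordered list of *slots*, and each slot has a *capacity*.

| letter | height change | type | capacities at height $h$ |
|---|---|---|---|
| $\mathsf r$ | $+1$ | opening | no slot |
| $\mathsf a$ | $0$ | opening | $h-1$ |
| $\mathsf b$ | $0$ | closing | $h$ |
| $\mathsf f$ | $-1$ | closing | $h,\ h$ |
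| $\mathsf g$ | $-1$ | closing | $h$ |

A *history* is a word ending at height $0$, in which each slot holds an integer *value* with $0\le\text{value}\le\text{capacity}$. All heights are then nonnegative, since a fall to height $-1$ would have a negative capacity.

The *slack* of a slot is its capacity minus its value. A letter is *tight* if it is closing and its last slot has slack $0$. A nonempty history begins with $\mathsf r$ or a tight $\mathsf b$, and it ends with a closing letter.

**Lemma 7.** Histories of length $n$ are in bijection with marked permutations of $\{1,\dots,n\}$. Slots correspond to unmarked arcs $\alpha$, with value $\operatorname{cr}(\alpha)$ and slack $\operatorname{ne}(\alpha)$. The positions of the tight letters are the values of the left-to-right maxima. Concatenation corresponds to direct sum.

*Proof.* Scan the vertices $1,\dots,n$. After each vertex, equally many upper and lower arcs are open, and this number is the height. At each vertex exactly one of the following happens.

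- $\mathsf r$: an upper and a lower arc open.
- $\mathsf a$: a lower arc closes, and then a lower arc opens.
- $\mathsf b$: an upper arc opens, and then an upper arc closes (possibly the same one).
- $\mathsf f$: an unmarked lower arc closes, and then an upper arc closes.
- $\mathsf g$: a marked lower arc closes, and then an upper arc closes.

When $\alpha$ closes, there are $\operatorname{cr}(\alpha)$ newer and $\operatorname{ne}(\alpha)$ older open arcs on its side. So a marked arc must be the oldest open lower arc. An unmarked arc is specified by the value $\operatorname{cr}(\alpha)$, which ranges from $0$ to the stated capacity. This gives the bijection.

An upper arc $[v,\sigma(v)]$ is nested under no arc exactly when $\sigma(v)$ is a left-to-right maximum. Every left-to-right maximum satisfies $\sigma(v)\ge v$. This proves the claim on tight letters. The claim on concatenation is immediate. ∎

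The construction rests on the following table. All three words in a row end at height $h$.

| opening–closing pair | capacities | closing–opening pair | capacities | short word | capacities |
|---|---|---|---|---|---|
| $\mathsf{rg}$ | $h$ | $\mathsf{gr}$ | $h-1$ | empty | none |
| $\mathsf{rb}$ | $h$ | $\mathsf{br}$ | $h-1$ | $\mathsf r$ | none |
| $\mathsf{ab}$ | $h-1,h$ | $\mathsf{fr}$ | $h-1,h-1$ | $\mathsf a$ | $h-1$ |
| $\mathsf{rf}$ | $h,h$ | $\mathsf{ba}$ | $h,h-1$ | $\mathsf b$ | $h$ |
| $\mathsf{af}$ | $h,h,h$ | $\mathsf{fa}$ | $h,h,h-1$ | $\mathsf f$ | $h,h$ |
| $\mathsf{ag}$ | $h,h$ | $\mathsf{ga}$ | $h,h-1$ | $\mathsf g$ | $h$ |

Every opening–closing pair, every closing–opening pair and every word of length at most one occurs exactly once. The words in a row have the same total height change, so exchanging them does not affect the rest of a history. We define two operations.

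- A *swap* replaces a closing–opening pair by the opening–closing pair in its row, keeping the sequence of values.
- An *expansion* replaces a short word by the opening–closing pair in its row, keeping its values and appending the value $h$.

Comparing capacities gives the next lemma.

**Lemma 8.** Consider an opening–closing pair in a history. If its second letter is not tight, it arises from a unique history by a swap. If its second letter is tight, it arises from a unique history by an expansion. A swap always produces a non-tight second letter and raises the total slack by $1$. An expansion always produces a tight second letter and preserves the total slack. ∎

## 3. The bijection

In this section and the next, walks have steps $N,S,E,D$. A *state at* $\langle i,j\rangle$ is a history of length $i+j$ with a cursor after its first $i$ letters. Picture the letters written upwards on the unit intervals of a vertical section of the wedge. The cursor is then the position of the walker.

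Let $s_i$ apply a swap to letters $i,i+1$ if they form a closing–opening pair, and do nothing otherwise. Let $s_0$ be the identity. Starting from the empty state, read the walk as follows.

- For a vertical step between $\langle i,j\rangle$ and $\langle i+1,j-1\rangle$, in either direction, apply $s_i$.
- For an $E$ step, expand the empty word at the cursor.
- For a $D$ step from $\langle i,j\rangle$ with $i\ge1$, expand letter $i$.
- For a $D$ step from $\langle0,j\rangle$, prepend $\mathsf b$ with value $0$.

Let $H(P)$ be the history obtained from the walk $P$.

The letters evolve independently of the values. Give sign $+1$ to $\mathsf f$ and $\mathsf g$, sign $0$ to $\mathsf a$ and $\mathsf b$, and sign $-1$ to $\mathsf r$. We define $h_k$ to be the sum of the signs of the $j_k$ letters after the cursor when the $k$th forward step starts. Since histories end at height $0$, this is the height at the cursor. Section 4 shows that it agrees with the definitions by rays.

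**Proposition 9.** For all $i,j\ge 0$, the map $H$ is a bijection from walks ending at $\langle i,j\rangle$ to histories of length $i+j$.

*Proof.* Call a nonempty state at $\langle i,j\rangle$

- *north* if $i\ge1$ and letter $i$ is closing;
- *forward* if it is not north and letter $i+1$ is tight;
- *south* otherwise.

If $j=0$, every nonempty state is north. For $j\ge1$ we prove three claims, writing $o$ and $c$ for opening and closing letters.

*(N) The step $N$ is a bijection from the non-south states at $\langle i,j\rangle$ to the north states at $\langle i+1,j-1\rangle$.*

For $i\ge1$, a state is non-south exactly when letters $i,i+1$ have the form $cc$, $co$, or $oc$ with $c$ tight. By Lemma 8, $s_i$ maps these bijectively onto the histories in which letter $i+1$ is closing. For $i=0$, both conditions say that the first letter is closing, because a closing first letter is tight.

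*(S) The step $S$ is a bijection from the non-north states at $\langle i+1,j-1\rangle$ to the south states at $\langle i,j\rangle$.*

For $i\ge1$, letters $i,i+1$ of the former have the form $oo$ or $co$. Those of the latter have the form $oo$, or $oc$ with $c$ not tight. Lemma 8 applies again. For $i=0$, both conditions say that the first letter is opening.

*(F) Forward steps produce forward states, and each forward state arises by exactly one forward step from exactly one state.*

For $i\ge1$ this is Lemma 8: the pair $\mathsf{rg}$ comes from $E$, and the other five pairs come from $D$. For $i=0$ the first letter is $\mathsf b$ with value $0$, which comes from $D$.

By induction, the class of the state reached by a nonempty walk is the class of its last step. So the three claims recover the walk from its state, one step at a time.

Conversely, start with any state and repeatedly undo the step prescribed by its class. By (N) and (S), the steps $N$ and $S$ are never undone consecutively. Hence only finitely many vertical steps occur between forward steps, and each undone forward step shortens the history. The process therefore reaches the empty state, and it yields a walk with the given history. ∎

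### Proof of Theorem 2

Let $\Phi$ be $H$ followed by the bijection of Lemma 7.

**(a)** The numbers of marked arcs and of unmarked lower arcs are $\#\mathsf g$ and $\#\mathsf a+\#\mathsf f$. The number of upper arcs is $\#\mathsf g+\#\mathsf b+\#\mathsf f$.

By the table, swaps preserve each of $\#\mathsf g$, $\#\mathsf a+\#\mathsf f$ and $\#\mathsf b+\#\mathsf f$. A $D$ step expands a closing letter exactly when the state is north, that is, when the step is $D_1$. Reading off the expansions gives
$$\#E=\#\mathsf g,\qquad \#D_1=\#\mathsf a+\#\mathsf f,\qquad \#D_0=\#\mathsf b+\#\mathsf f.\tag{4}$$

**(b)** Let $\kappa$ be the number of closing letters before the cursor. We claim that at every stage
$$\#N-\#D_1=\text{total slack}+\kappa .$$
Each kind of step preserves this identity.

- An $N$ step with a swap raises the slack by $1$ and preserves $\kappa$. Without a swap, it moves the cursor past a closing letter and raises $\kappa$ by $1$.
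- An $S$ step with a swap raises the slack by $1$ and lowers $\kappa$ by $1$. Without a swap, it moves the cursor past an opening letter and changes neither.
- The steps $E$ and $D_0$ change neither.
- A $D_1$ step preserves the slack and lowers $\kappa$ by $1$.

At $\langle0,n\rangle$ we have $\kappa=0$. Marked arcs have $\operatorname{ne}=0$, so the total slack is the number of nestings.

**(c)** The $k$th forward step creates one slot, with value $h_k$. No step changes the values already present. Now apply Lemma 7.

**(d)** Call the second coordinate of a vertex its *level*. Let $L_p$ be the letter that has exactly $p$ letters after it. We claim the following at $\langle i,j\rangle$, for each $p<j$:

> $L_p$ is tight if and only if the most recent step from level $p$ to level $p+1$ was a forward step. In that case $L_p$ has not changed since that step.

An $N$ step from level $p+1$ to level $p$ leaves the last $p$ letters unchanged. Any other step goes from some level $p$ to $p+1$, and also leaves the last $p$ letters unchanged. By (S) and (F), it makes $L_p$ tight exactly when it is a forward step. This proves the claim by induction.

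For a walk in $\mathcal W_n$, a forward step from level $p$ is the last step from $p$ to $p+1$ exactly when it is exposed. So the tight letters have positions $n-j_k$, with $k$ exposed, and Lemma 7 applies. The smallest of these positions is $\sigma(1)$. It comes from the last forward step, which is followed by $n-j_k-1$ south steps.

**(e)** Let $P\in\mathcal W_m$. While the part $P'$ of $PP'$ is read, the level is at least $m$, so no operation involves the last $m$ letters. Thus $H(PP')=H(P')H(P)$. Since $H$ is bijective, indecomposable factors correspond as well. ∎

## 4. Rays and specialisations

For any walk in $\mathcal W_n$, build a list of abstract rays. The $k$th forward step inserts new rays after the first $i_k$ entries. An $E$ step inserts a lower ray followed by an upper ray, and a $D$ step inserts only an upper ray.

An upper ray has type $o$ if its step is followed by $N$, and type $c$ otherwise. A lower ray has type $c$ if its step is preceded by $N$, and type $o$ otherwise.

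**Lemma 10.** When the $k$th forward step starts, the letters after the cursor have the same sequence of types as the last $j_k$ rays of the list. The final history has the same sequence of types as the final list.

*Proof.* Consider the word of types of the current history, with one extra $o$ prepended, and show the cursor by a bar. We prove by induction that just after a forward step this word is
$$v\,o\mid c\,w,\tag{5}$$
where $v$ and $w$ are the types of the rays before and after the newest upper ray. This holds after the first step.

Suppose that $t\ge0$ south steps follow. Each moves the $o$ before the cursor one place to the left. We obtain
$$v_1\,o\mid v_2\,c\,w,\qquad v=v_1v_2,\quad |v_2|=t,$$
and the rays have types $v_1v_2\,c\,w$.

Suppose instead that $t\ge1$ north steps follow. The first moves the cursor past $c$, and each later one moves this $c$ one place to the right. We obtain
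$$v\,o\,w_1\,c\mid w_2,\qquad w=w_1w_2,\quad |w_1|=t-1,$$
and the rays have types $v\,o\,w_1w_2$.

In both cases the word is $v'x\mid w'$. Here $v'$ and $w'$ are the types of the rays before and after the next insertion point, and $x=c$ exactly in the north case. An $E$ step now gives $v'x\,o\mid c\,w'$, and a $D$ step gives $v'o\mid c\,w'$. Both have the form (5). The last assertion is the south case with $t=|v|$. ∎

**Proof of Theorem 1.** By (4), symmetric walks correspond to histories on the letters $\mathsf r,\mathsf g$. In these histories all lower arcs are marked and forced, and the upper arcs form an arbitrary matching.

The geometric rays, read upwards, form the list of Lemma 10, with sign $+1$ for type $c$ and sign $-1$ for type $o$. The lemma shows that the two definitions of $h_k$ agree, and it proves part 3. The other parts follow from Theorem 2. ∎

**Proof of Corollary 4.** An asymmetric walk is determined by the numbers $j_k=-y_k\in\{0,\dots,k-1\}$. Associate with it the walk in $\mathcal W_n$ without $E$ steps whose $k$th $D$ step starts at $\langle k-1-j_k,j_k\rangle$. This is a bijection, and it respects concatenation.

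Between forward steps $k$ and $k+1$, the asymmetric walk rises by $j_k-j_{k+1}$ and the new walk rises by $j_k-j_{k+1}+1$. So the new walk goes north there exactly when the asymmetric walk does not go south. Consequently the asymmetric walk has $\#N-\#D_1$ north steps and $\#D_0$ south runs. Its last descent is $n-j_n=\sigma(1)$. No arcs are marked, so Theorem 2 gives everything once we identify the signs.

Define $\epsilon=1$ on $\mathsf r,\mathsf b$ and $\epsilon=0$ on $\mathsf a,\mathsf f$. The sign of each of these letters is $\mathbf 1(\text{closing})-\epsilon$. By the table, swaps preserve the sequence of the $\epsilon$'s. A $D_0$ step inserts $1$ into that sequence at the cursor, and a $D_1$ step inserts $0$.

Combine this with Lemma 10. At the start of a later forward step, a letter after the cursor that corresponds to the $k$th ray has sign
$$\mathbf 1(\text{step $k$ is not followed by }N)-\mathbf 1(\text{step $k$ is }D_0).$$
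In terms of the asymmetric walk, this is (1). ∎

**Proof of Corollary 3.** By (4), walks without $ND$ correspond to histories on $\mathsf r,\mathsf b,\mathsf g$. The lower arcs are all marked and forced. The upper arcs form the enhanced diagram of an arbitrary partition, in which $\mathsf g$ marks the largest element of a non-singleton block. Theorem 2 gives part 1.

For part 2, read $\mathsf r$ and $\mathsf g$ as before, and read a tight $\mathsf b$ as a singleton. A non-tight $\mathsf b$ at height $h$ has a value $v\le h-1$. Let it first close the open arc that has exactly $v$ newer open arcs, and then open a new arc. This is again a bijection onto partitions. The arc so closed contributes $v$ crossings and $h-1-v$ nestings, the latter being one less than the slack. By the claim in the proof of Theorem 2(d), the tight letters $\mathsf b$ are exactly the letters created by exposed $D$ steps, with their values $h_k$. Since $\#\mathsf b=\#D$, part 2 follows.

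For part 3, use the bijection of Corollary 4. Closing letters are equinumerous with south runs, and hence with east steps followed by $S$. Tight letters are equinumerous with the east steps that are strictly higher than all later ones, and each such step is followed by $S$. Thus all closing letters are tight exactly when the south runs start at strictly decreasing heights.

In such a history the upper arcs are forced and have no nestings. The lower arcs form the ordinary diagram of an arbitrary partition. The block maxima are the letters $\mathsf b$ and $\mathsf f$, whose number is $\#D_0$ by (4). This proves part 3. ∎

## 5. Enumeration

We return to all five steps and the notation of §1.4. We work over $K=\mathbb Q(q,e,u_0,u_1,d_0,d_1)(\rho)$.

**Lemma 11.** Let $O,C$ be elements of an associative unital $K$-algebra, and put $X=O+C$ and $Y=O+qC$. Let $L$ be a linear functional with $L(1)=1$. Suppose that
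$$OC-qCO=e+\alpha O+\beta C,\tag{6}$$
$$L\big((C-d_0)X^m\big)=0,\qquad L\big(Y^m(O-u_0)\big)=0\qquad(m\ge0).\tag{7}$$
Then $Z(i,j)=L(Y^iX^j)$.

*Proof.* Let $Z_S$ and $Z_N$ be the contributions to $Z$ of the walks ending with $S$ and with $N$. All three arrays vanish outside the quadrant. We have $Z(0,0)=1$, and removing the last step gives
$$Z_S(i,j)=(Z-Z_N)(i+1,j-1),\qquad Z_N(i,j)=q\,(Z-Z_S)(i-1,j+1).\tag{8}$$
For $i+j\ge1$ it also gives
$$\begin{aligned}(Z-Z_S-Z_N)(i,j)={}&e\,Z(i-1,j-1)+\big(u_0(Z-Z_S)+u_1Z_S\big)(i-1,j)\\&+\big(d_0(Z-Z_N)+d_1Z_N\big)(i,j-1).\end{aligned}\tag{9}$$

These equations determine the arrays by induction on $i+j$. First (9) gives $Z-Z_S-Z_N$. Then (8) gives $Z_S$ by increasing $j$, and $Z_N$ by increasing $i$.

It therefore suffices to check the equations for
$$Z=L(Y^iX^j),\qquad Z_S=L(Y^iOX^{j-1}),\qquad Z_N=qL(Y^{i-1}CX^j),$$
where $Z_S=0$ if $j=0$ and $Z_N=0$ if $i=0$. Equations (8) follow from $Y-qC=O$ and $X-O=C$.

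For $i,j\ge1$, both sides of (9) have the form $L(Y^{i-1}TX^{j-1})$. On the left,
$$T=YX-YO-qCX=OC-qCO.$$
On the right,
$$T=e+u_0C+u_1O+d_0O+qd_1C.$$
These agree by (6). For $i=0$ or $j=0$, equation (9) is (7). ∎

We apply the lemma to two different algebras.

**Proof of (3).** Let $O$ and $C$ be the matrices, indexed by $h\ge0$, whose only nonzero entries are
$$O_{h,h+1}=1,\qquad O_{h,h}=o_h=u_0[h+1]+qd_1[h],$$
$$C_{h,h-1}=\lambda_h,\qquad C_{h,h}=c_h=d_0[h+1]+u_1[h].$$
Let $L$ extract the $(0,0)$ entry. The only nonzero entry in row $0$ of $C$ is $C_{0,0}=d_0$, and the only one in column $0$ of $O$ is $O_{0,0}=u_0$. So (7) holds.

Off the diagonal, (6) follows from $c_{h+1}-qc_h=\alpha$ and $o_h-qo_{h-1}=\beta$. On the diagonal it reads
$$\lambda_{h+1}-q\lambda_h+(1-q)o_hc_h=e+\alpha o_h+\beta c_h.$$
The coefficient of $e$ is $1$ on both sides. The coefficients of $u_0d_0$, $u_0u_1$, $qd_1d_0$ and $qd_1u_1$ give the cases $(\varepsilon,\delta)=(1,1),(1,0),(0,1),(0,0)$ of
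$$[h+1][h+\varepsilon+\delta]-q[h][h-1+\varepsilon+\delta]+(1-q)[h+\varepsilon][h+\delta]=[h+\varepsilon]+[h+\delta].$$
Both sides of this identity equal $(2-q^{h+\varepsilon}-q^{h+\delta})/(1-q)$.

Thus $Z(0,n)=(X^n)_{0,0}$. This is the total weight of Motzkin paths of length $n$, with weight $\gamma_h=o_h+c_h$ for a level step at height $h$ and weight $\lambda_h$ for a fall from height $h$. The first-return decomposition gives (3), as in [14]. ∎

**Proof of (2).** In $K[z,z^{-1}]$ take
$$O=\frac{\beta+\rho z}{1-q},\qquad C=\frac{\alpha+\rho/z}{1-q},\qquad L(z^m)=\ell_m:=\tau_m-B\tau_{m-1}.$$
Then $L(1)=1$, and (6) follows from the definition of $\rho$. The right side of (2) is $L(Y^iX^j)$, so it remains to prove (7).

We have
$$C-d_0=\frac{\rho\,(z^{-1}-B)}{1-q},\qquad O-u_0=\frac{\rho\,(z-A)}{1-q}.$$
Powers of $X$ are linear combinations of the elements $z^k+z^{-k}$ with $k\ge0$. Powers of $Y$ are linear combinations of the elements $z^k+q^kz^{-k}$. So it suffices to show, for $k\ge0$, that
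$$\ell_{k-1}+\ell_{-k-1}=B(\ell_k+\ell_{-k}),\qquad \ell_{k+1}-A\ell_k+q^k(\ell_{1-k}-A\ell_{-k})=0 .$$
Since $\tau_{-m}=-\tau_{m-2}$, both sides of the first equation equal $B(\tau_k-\tau_{k-2})$. The second becomes
$$\tau_{k+1}-(A+B)\tau_k+(1-q^k)AB\,\tau_{k-1}=q^k\big(\tau_{k-3}-(A+B)\tau_{k-2}\big).\tag{10}$$

For $k=0,1$, this follows from $\tau_0=1$, $\tau_1=A+B$ and $\tau_2=A^2+B^2+(1+q)AB-q$.

For $k\ge2$, regard $A,B$ as indeterminates and compare the coefficients of $A^rB^s$, where $r+s+2t=k+1$. Note that $r+s+t\ge2$. Divide both coefficients by
$$(-1)^tq^{t(t+1)/2}\frac{(q)_{r+s+t-2}}{(q)_r(q)_s(q)_t},$$
and put $\xi=q^r$, $\eta=q^s$, $\zeta=q^t$ and $\nu=\xi\eta\zeta$. The left side of (10) gives
$$(1-\nu/q)(\xi+\eta-1-\nu)+(1-\nu\zeta/q)(1-\xi)(1-\eta),$$
and the right side gives
$$\xi\eta(1-\zeta)(1-\zeta/q)+(\nu/q)(1-\zeta)(2-\xi-\eta).$$
Terms that would require a negative summation index vanish through the factors $1-\xi$, $1-\eta$, $1-\zeta$ or $1-\zeta/q$. Both expressions equal
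$$(1-\zeta)\big(\xi\eta+(1-\xi-\eta)\nu/q\big).$$
This proves (10), and hence Theorem 5. ∎

**Proof of Corollary 6.** Deleting the last east step and the last descent leaves an arbitrary walk with steps $N,S,E$ that ends at $\langle i,2n-i\rangle$.

Put $e=1$ and $u_0=u_1=d_0=d_1=0$ in (2). Then $\alpha=\beta=A=B=0$ and $\rho^2=1-q$. Also $\tau_{2m}=(-1)^mq^{m(m+1)/2}$ for every $m\in\mathbb Z$. Expanding $(z+q/z)^i(z+1/z)^{2n-i}$ gives the formula. The statement about matchings follows from Theorem 1. ∎
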